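\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hL}{\widehat{\mathbb{L}}}
\newcommand{\hT}{\widehat{\mathbb{T}}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\widetilde{M}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{$A_\infty$-Minimal Models on Non-Simply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

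\begin{abstract}
Zhou proved that a closed $k$-connected manifold of dimension $N\leq(l+1)k+2$ has an $A_\infty$-minimal model with $m_p=0$ for $p\geq l$. We extend this to manifolds with $b_1\leq1$ and $b_2=\dots=b_k=0$. If the infinite cyclic cover has finite Betti numbers below degree $(N-k)/2$, then $m_p=0$ for $p>e(l-1)$, where $e$ is the size of the largest unipotent Jordan block of the deck transformation. We find the optimal bound in every dimension $N\geq3k+3$. Without the hypothesis on the cover, finitely many operations still suffice when $N\leq4k+2$, and this range is optimal too. In fact, we construct closed manifolds of every dimension $N\geq3$ all of whose minimal models have infinitely many non-zero operations. We determine exactly which Betti numbers such manifolds can have when the Euler characteristic is even.
\end{abstract}

\tableofcontents

\section{Introduction}

The de Rham complex of a manifold $M$ induces operations $m_2,m_3,\ldots$ on $H^*(M)$, which form an $A_\infty$-minimal model \cite{kadei}. These operations depend on choices, and one would like as few of them as possible to be non-zero. Borrowing a term from \cite{emprin}, we write $\depth M$ for the least $p\geq2$ such that some minimal model has $m_j=0$ for all $j>p$. If there is no such $p$, the depth is infinite. Thus $M$ is formal exactly when its depth is $2$. Throughout, manifolds are smooth, closed, connected and oriented, and homology has real coefficients unless otherwise indicated.

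Let $M$ be $k$-connected of dimension $N$. Miller \cite{miller} showed that it is formal if $N\leq4k+2$, and Crowley and Nordstr\"om \cite{cn} treated the range $N\leq5k+2$. Zhou \cite{zhou} proved the general statement: if $l\geq3$ and $N\leq(l+1)k+2$, then $\depth M\leq l-1$. Several refinements have appeared since. Fiorenza and L\^e \cite{fl} obtained $C_\infty$-models, and raised the bound to $(l+1)k+4$ when $b_{k+1}=1$; see also Milivojevi\'c, Stelzig and Zoller \cite{msz}. L\^e \cite{le} reached $N=5k+3$ when $l=4$ and $b_{k+1}\leq2$. Emprin \cite{emprin} gave a version over fields in which $l$ and $l+1$ are invertible.

These results count degrees, and the count breaks down when $b_1>0$. Indeed, an operation can take any number of additional inputs of degree one without changing the degree of its output. Fern\'andez and Mu\~noz \cite{fm} showed that non-formal manifolds start in dimension $5$ when $b_1=1$, and in dimension $3$ when $b_1\geq2$. We ask what remains of Zhou's theorem for such manifolds.

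If $b_1=1$, let $\tM$ be the infinite cyclic cover and let $T$ generate its deck group. Then $H_*(\tM)$ is a finitely generated module over $\Lambda=\R[T^{\pm1}]$. Let $e(M)\geq1$ be the largest $e$ such that $\Lambda/(T-1)^e$ is a direct summand. If $b_1=0$, put $\tM=M$ and $e(M)=1$.

\begin{thm}\label{bound}
Let $k\geq1$ and $l\geq3$. Let $M$ be a manifold of dimension $N\leq(l+1)k+2$ with $b_1\leq1$ and $b_i=0$ for $2\leq i\leq k$. Assume that $H_i(\tM)$ is finite dimensional for $2i<N-k$, and put $e=e(M)$.
\begin{enumerate}[(1)]
\item We have $\depth M\leq e(l-1)$.
\item If $N=lk+3$, then $\depth M\leq\max\{\,e(l-2),\ \lfloor l(e+1)/2\rfloor-1\,\}$.
\end{enumerate}
For all $k$, $l$ and $e$, the bound (1) is attained in every dimension $lk+4\leq N\leq(l+1)k+2$, and the bound (2) is attained.
\end{thm}

The case $b_1=0$ of (1) is Zhou's theorem. The hypothesis on $\tM$ holds, for example, for every fiber bundle over $S^1$ with $b_1=1$. Each $N\geq3k+3$ lies in exactly one interval $[lk+3,(l+1)k+2]$, so the theorem gives the exact maximum of the depth in all these dimensions. Jordan blocks are known to produce Massey products on mapping tori \cite{bfm}. The theorem gives a converse, since their size bounds the arity of all the operations.

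When the homology of $\tM$ is unrestricted, we still have the following.

\begin{thm}\label{finite}
Let $M$ be an $N$-manifold with $b_1=1$, and put $S=\{\,i-1 : 2\leq i\leq N-2,\ b_i\neq0\,\}$. Then $M$ has finite depth in each of the following cases.
\begin{enumerate}[(1)]
\item $N-3$ is not a sum of four or more elements of $S$, repetitions allowed. In particular, this applies if $b_i=0$ for $2\leq i\leq k$ and $N\leq4k+2$.
\item $T$ has no eigenvalue other than $1$ on $H_*(\tM;\mathbb{C})$.
\end{enumerate}
\end{thm}

One might now hope that every manifold has finite depth. This is false, and condition (1) is the best possible one in terms of Betti numbers.

\begin{thm}\label{infinite}
Let $N\geq3$, and let $b_0=1,b_1,\ldots,b_N$ be non-negative integers with $b_i=b_{N-i}$. If $N$ is even, assume that $b_{N/2}$ is even. Define $S$ as above. There is a manifold of infinite depth with these Betti numbers if and only if one of the following holds.
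\begin{enumerate}[(1)]
\item $b_1=1$, and $N-3$ is a sum of four or more elements of $S$.
\item $b_1\geq2$, and $N-3$ is a possibly empty sum of elements of $S$.
\end{enumerate}
The ``only if'' part does not need the assumption on $b_{N/2}$.
\end{thm}

\begin{cor}
Manifolds of infinite depth with a given $b_1\geq2$ exist exactly in dimensions $N\geq3$. Those with $b_1=1$ and $b_i=0$ for $2\leq i\leq k$ exist exactly in dimensions $N\geq4k+3$.
\end{cor}

We know of no earlier example of infinite depth. Papadima and Suciu \cite{ps} studied a different finiteness question, namely the existence of finite dimensional commutative models.

Our proofs encode the operations in a single potential. This formalism is due to Stasheff \cite{stasheff}, Kontsevich \cite{kont} and Hamilton and Lazarev \cite{hl}, and the equivalent cyclic models were applied to Zhou's theorem in \cite{fl,msz}. The construction for Theorem \ref{infinite} is a form of clasper surgery \cite{habiro}, whose effect on Massey products of $3$-manifolds was studied in \cite{gl}. Trees with rational functions on their edges are familiar from \cite{gk}.

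Section 2 sets up the models. Theorems \ref{bound} and \ref{finite} are proved in Section 3, and Theorem \ref{infinite} in Section 4. The effect of surgery on a model is computed in the Appendix.

\section{Preliminaries}

Manifolds of dimension at most $2$ are formal, so we assume $N\geq3$.

\subsection{Lie models}

Let $X$ be a finite connected complex, and put $V_d=H_{d+1}(X)$ for $d\geq0$. Let $\hL(V)\subset\hT(V)$ be the free graded Lie algebra and the tensor algebra, completed with respect to word length. The operations of a minimal model on $H^{>0}(X)$ dualize to a differential $\delta$ on $\hT(V)$. The terms of length $p$ in $\delta|_V$ correspond to $m_p$. All minimal models of $X$ are isomorphic, and isomorphisms are changes of free generators. Hence \emph{$\depth X\leq p$ if and only if $\hT(V)$ has free generators whose differentials are polynomials of length at most $p$ in these generators.}

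We use the following standard facts; see \cite{chen}, \cite{bfmt} and \cite[\S\S17--18]{fh}.
\begin{enumerate}[i)]
\item The differential can be chosen to preserve $\hL(V)$. The result is the \textbf{Lie model} $L_X$. It is natural up to homotopy, and the linear part of an induced map is the map on homology.
\item An element of $\pi_n(X)$ represents a class in $H_{n-1}(L_X)$, naturally in $X$. The product in $\pi_1$ becomes the Baker--Campbell--Hausdorff product, and the action of $\pi_1$ becomes $\exp\ad$. In higher degrees, sums become sums and Whitehead products become brackets, up to sign.
\item Wedges correspond to free products. Up to quasi-isomorphism, attaching a cell adds a generator whose differential represents the attaching map.
\item For a manifold, a decomposable differential $\delta$ on $\hL(V)$ gives a Lie model if and only if it admits a \textbf{Chen connection}. This is an $A\in\Omega^*(M)\widehat\otimes\hL(V)$ of total degree $1$ with $(d+\delta)A+\frac12[A,A]=0$, whose linear coefficients represent a basis of $H^{>0}(M)$. Its coefficients are the components $f_p$ of an $A_\infty$-quasi-isomorphism $H^*(M)\to\Omega^*(M)$.
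\end{enumerate}
Here total degree means form degree minus Lie degree. By i), the generators of $L_M$ of degree at most $N-2$ give the Lie model of the punctured manifold.

\subsection{Potentials}

Fix a homogeneous basis $\{v\}$ of a graded space $V$, and call its elements \textbf{letters}. Let $\hC(V)$ be the completed span of bilinear symbols $\langle a,b\rangle$, for $a,b\in\hL(V)$, subject to
$$
\langle a,b\rangle=(-1)^{|a||b|}\langle b,a\rangle,\qquad\langle[a,b],c\rangle=\langle a,[b,c]\rangle.
$$
Its elements are series of trivalent trees whose leaves are labelled by letters. The length of a tree is its number of leaves. Rooting a tree at each leaf labelled $v$, and summing, defines $\partial_v:\hC(V)\to\hL(V)$. The signs are such that every derivation $X$ acts by $X\Psi=\sum_v\langle Xv,\partial_v\Psi\rangle$. The map $\Psi\mapsto(\partial_v\Psi)_v$ is a bijection onto the families $(q_v)$ with $\sum_v[v,q_v]=0$ \cite{kont,hl}.

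Let $\omega=\sum_v v\otimes v^\#$ be a quadratic Lie element of degree $N-2$, where $\{v^\#\}$ is another basis. Every derivation satisfies
\begin{equation}\label{Xomega}
X\omega=\sum_v(-1)^{|X||v|}[v,Xv^\#].
\end{equation}
So the derivations of degree $j$ that annihilate $\omega$ are exactly the derivations
$$
X_\Psi:v^\#\mapsto(-1)^{j|v|}\partial_v\Psi,\qquad|\Psi|=N-2+j.
$$
They satisfy \cite{kont,hl}
\begin{equation}\label{bracket}
[X_\Psi,X_{\Psi'}]=\pm X_{X_\Psi\Psi'}.
\end{equation}

\begin{lem}[\cite{stasheff,hl}]\label{cyclic}
An $N$-manifold has a Lie model $\hL(V\oplus\R z)$, with $|z|=N-1$, such that $\delta z=\omega$ and $\delta=X_\Phi$ on $\hL(V)$. Here $\Phi\in\hC(V)$ has degree $N-3$, and its terms have length at least $3$.
\end{lem}

\begin{proof}
By Poincar\'e duality, the quadratic part $\omega$ of $\delta z$ has the required form. Write the shortest remaining part as $\sum[v,q_v]$. By (\ref{Xomega}), the change of generators $v^\#\mapsto v^\#+q_v$ removes it and introduces only longer terms. These changes converge, so we may assume $\delta z=\omega$. For degree reasons $\delta$ preserves $\hL(V)$, and $\delta\omega=\delta^2z=0$.
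\end{proof}

We call $\Phi$ a \textbf{potential} of $M$. If its terms have length at most $p+1$, where $p\geq2$, then $\depth M\leq p$.

\subsection{The infinite cyclic cover}\label{cover}

Now assume $b_1=1$. Then $V=\R x\oplus W\oplus\R x^*$, where $|x|=0$, $|x^*|=N-2$, and $W$ lies in the degrees belonging to $S$. We have $\omega=[x,x^*]+\omega_W$. The letter $x^*$ does not occur in $\Phi$, because its degree is too large. Put
$$
t=\ad_x,\qquad O=\R[[t]],\qquad\cW=O\otimes W\subset\hL(V).
$$
The \textbf{order} of a word is its number of letters other than $x$. Let $C_{(n)}$ be the part of $\hC(\R x\oplus W)$ of order $n$. As $[x,x]=0$, we have $\Phi=\sum_{n\geq2}\Phi_{(n)}$. For $n\geq2$,
\begin{equation}\label{Cn}
C_{(n)}\cong\mathrm{Lie}((n))\otimes_{\Sigma_n}\cW_n,\qquad\cW_n=W^{\otimes n}[[t_1,\ldots,t_n]]/(t_1+\dots+t_n).
\end{equation}
Here $\mathrm{Lie}((n))$ is the space of trees with $n$ numbered leaves, and $t_i$ applies $t$ to the $i$-th leaf. In characteristic zero it is enough to check (\ref{Cn}) on words in which $n$ different letters of $W$ occur once each. Rooting at the first letter then identifies both sides with the multilinear Lie words in the other letters, with coefficients in $\R[[t_2,\ldots,t_n]]$.

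Put $\delta_1=X_{\Phi_{(2)}}$. It restricts to an $O$-linear differential on $\cW$, and it acts on $C_{(n)}$ through $\cW_n$.

\begin{lem}\label{gauge}
For $n\geq3$, a change of generators can add any $\delta_1$-boundary to $\Phi_{(n)}$ while fixing $\omega$ and the terms of lower order.
\end{lem}

\begin{proof}
Let $G\in C_{(n)}$ have degree $N-2$, and conjugate $\delta$ by $\exp X_G$. By (\ref{bracket}), the potential changes by $\pm\delta_1G$ and by terms of order greater than $n$.
\end{proof}

We may also replace the letters of $W$ by any homogeneous $O$-basis of $\cW$. Furthermore, we may replace $\omega_W$ by any Lie element with the same class in $\cW_2$. The difference has the form $[x,\cdot]$, and is absorbed by a change of $x^*$.

The $O$-dual of $(\cW,\delta_1)$ is a complex $K=\bigoplus_{i=2}^{N-2}H^i(M)[[t]]$, whose differential $d_t$ is divisible by $t$. Elements of $\cW_n$ are $n$-linear forms on $K$, with the variable $t_i$ in the $i$-th argument. In this way $\omega_W$ is the intersection form $B$. It is unimodular, graded hermitian for $t\mapsto-t$, and compatible with $d_t$. Up to a constant factor, $\Phi_{(3)}$ is the form
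$$
\Theta(a,b,c)=B(m_2^t(a,b),c),
$$
where $m_2^t$ is dual to the part of order two of the differential. Let $\theta$ be the coefficient of $x$ in a Chen connection. We scale $x$ so that $[\theta]$ generates $H^1(M;\mathbb{Z})$.

\begin{lem}\label{compare}
There is a chain map $\iota:K\to(\Omega^*(M)[[t]],d+t\theta)$ that is an isomorphism on cohomology in degrees $2,\ldots,N-2$. The remaining cohomology of the target is torsion. The forms $B$ and $\Theta$ are chain homotopic to $\int\iota a\wedge\iota b$ and $\int\iota a\wedge\iota b\wedge\iota c$.
\end{lem}

\begin{proof}
Since $[x,x]=0$, both $m_p$ and $f_p$ vanish on $([\theta],\ldots,[\theta])$ for $p\geq2$. So the multiples of $[\theta]$ and of $\theta$ are Maurer--Cartan elements corresponding under $f$. Twist by them, that is, insert any number of copies of $s_j[\theta]$ in the $j$-th gap between or around the inputs. We obtain maps $m_p^t$ and $f_p^t$ satisfying the $A_\infty$-identities, where $t_j=s_{j-1}-s_j$. On forms, the twisted operations are $d+t\theta$ and the wedge product.

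The complex $(H^*(M)[[t]],m_1^t)$ is the sum of $K$ and two copies of $O\xrightarrow{\pm t}O$, in degrees $0,1$ and $N-1,N$. The map $f_1^t$ is a quasi-isomorphism because it is one modulo $t$. Let $\iota$ be its restriction to $K$. The map $f_1^t$ is multiplicative up to the homotopy $f_2^t$, and it equals $f_1$ at $t=0$. Integrating gives the last statement.
\end{proof}

Let $\phi$ be a primitive of $\theta$ on $\tM$, increased by $1$ under the generating deck transformation. For a $\Lambda$-module $P$, let $\Omega^*(M;P)$ consist of the $P$-valued forms on $\tM$ on which this transformation acts as $T$. They are understood to take values locally in a finite dimensional subspace. Put $T=\exp t$, so that $\Lambda\subset O$. Multiplication by $\exp(-t\phi)$ embeds $\Omega^*(M;\Lambda)$ in $(\Omega^*(M)[[t]],d+t\theta)$. As $O$ is flat over $\Lambda$, the cohomology of the latter complex is
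\begin{equation}\label{alexander}
H^*(M;\Lambda)\otimes_\Lambda O\cong H_{N-*}(\tM)\otimes_\Lambda O.
\end{equation}
When $\sum t_i=0$, the exponential factors cancel in a product. So the integral of a product of forms from $\Omega^*(M;\Lambda)$ is a Laurent polynomial in the $\exp t_i$.

\begin{lem}\label{normal}
Let $\tau=t$ or $\tau=\sinh t$. The complex $K$, and any orthogonal summand of it, is an orthogonal sum of complexes $O\otimes K_a$ with $1\leq a\leq\infty$, where $B$ is real-valued on $K_a$. For finite $a$, the differential is $\tau^a$ times an acyclic differential on $K_a$. For $a=\infty$ it is zero.
\end{lem}

\begin{proof}
A unimodular form over $O$ that is hermitian up to sign is congruent to its constant term $B_0$. Indeed, a leading error $t^mB_m$ is removed by the base change $1-\frac12t^mB_0^{-1}B_m$. This settles the case $d_t=0$.

Otherwise write $d_t=\tau^ad'$ with $d'\not\equiv0\pmod t$. Since $\tau$ is odd, $B'(u,v)=B(d'u,v)$ is hermitian up to sign. Choose a graded real subspace $U\neq0$ on which $B'$ is non-degenerate modulo $t$. By the first paragraph, we may assume that $B'$ is constant on $U$. Define $\psi:U\to O\otimes U$ by $B'(\psi u,v)=\frac12B(u,v)$. Replacing $u$ by $u-d'\psi u$ makes $B$ vanish on $U$ and leaves $B'$ unchanged. Now $B$ is constant and non-degenerate on $U\oplus d'U$. Split off the subcomplex it generates, and use induction on the rank.
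\end{proof}

\section{Minimal model of a manifold with first Betti number one}

\subsection{The bound on the depth}

We prove statements (1) and (2) of Theorem \ref{bound}. Since $N-3<(l+1)k$, every term of $\Phi$ has at most $l$ letters of positive degree. This settles the case $b_1=0$. For $b_1=1$, we must bound the number of occurrences of $x$.

Apply Lemma \ref{normal} with $\tau=t$. We get a model as in Lemma \ref{cyclic} in which $W$ has letters of three kinds $y$, $\bar y$ and $h$, with
$$
\delta_1\bar y=t^{e_y}y,\qquad\delta_1y=\delta_1h=0.
$$
By Lemma \ref{compare} and (\ref{alexander}), we have $1\leq e_y\leq e$. A letter $h$ gives free summands of $H(K)$ in degrees $|h|+1$ and $N-|h|-1$, so $H_{|h|+1}(\tM)$ is infinite dimensional. Hence $2|h|+k\geq N-2$. It follows that \emph{a word of degree $N-3$ and order at least $3$ contains at most one letter of the kind $h$.}

We introduce an additive \textbf{weight} by
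$$
\nu(x)=1,\qquad\nu(y)=1-e_y,\qquad\nu(\bar y)=\nu(h)=1-e.
$$
It is chosen so that $\delta_1$ raises the weight by exactly $e$, whatever the sizes of the individual blocks.

\begin{defn}
An element $\Psi\in C_{(n)}$ is \textbf{short} if, for every letter $w\in W$, all terms of $\partial_w\Psi$ have weight at most $0$.
\end{defn}

Every letter has weight at least $1-e$. Therefore an element whose terms have weight at most $1-e$ is short. For the same reason, if $\Psi$ is short, then $x$ occurs at most $(n-1)(e-1)$ times in each term. So the terms of a short element have length at most $e(n-1)+1$.

\begin{lem}\label{homology}
Let $n\geq3$. A $\delta_1$-cycle in $C_{(n)}$ with at most one letter $h$ in each term is homologous to a short cycle.
\end{lem}

\begin{proof}
The complex $\cW$ is a sum of blocks $O\bar y\to Oy$ and $Oh$. By (\ref{Cn}), it suffices to consider the summand of $\cW_n$ given by a choice of $n$ blocks. Write $e_i=e_{y_i}$. Call a tensor product of elements $t^{a_i}y_i$ \emph{reduced} if $a_i<e_i$ for all $i$. Each factor then has weight at most $0$.

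Suppose one block is $Oh$. Use $\sum t_i=0$ to eliminate its variable. What remains is a Koszul resolution, whose homology is spanned by the products of $h$ with reduced tensors. These have weight at most $1-e$.

Suppose no block is $Oh$. Let $P$ be the completed tensor product of the blocks, and put $\sigma=\sum t_i$. Then $P$ is a resolution of $R=\bigotimes_i\R[t_i]/(t_i^{e_i})$, and our summand is $P/\sigma P$. By the long exact sequence, its homology consists of $R/\sigma R$ and $\ker(\sigma:R\to R)$.

A class of the second type is represented by an element $q$ with $\delta_1q=\sigma p$, where $p$ is a combination of reduced tensors. The terms of $\sigma p$ have weight at most $1$. So we can take $q$ to have terms of weight at most $1-e$.

For the first type, choose $j$ with $e_j$ largest and eliminate $t_j$. Then $R/\sigma R$ is spanned by reduced tensors with $a_j=0$. Their weight is at most $1-e_j$, which is at most $\nu(y_i)$ for every $i$. So they give short elements too.
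\end{proof}

\begin{proof}[Proof of (1) and (2) in Theorem \ref{bound}]
We make $\Phi_{(n)}$ short for $n=3,\ldots,l$ in turn. Suppose this is done below order $n$. By $[\delta,\delta]=0$ and (\ref{bracket}), the element $\delta_1\Phi_{(n)}$ is a real linear combination of terms
$$
\langle\partial_w\Phi_{(a)},\partial_{w'}\Phi_{(b)}\rangle,\qquad w,w'\in W,\quad a,b\geq3,\quad a+b=n+2.
$$
Thus its terms have weight at most $0$. Write $\Phi_{(n)}=\Psi+\Psi'$, where $\Psi$ collects the terms of weight at most $-e$. Then $\Psi$ is short, and comparing weights gives $\delta_1\Psi'=0$. By Lemmas \ref{homology} and \ref{gauge}, we can replace $\Psi'$ by a short element. This completes the induction.

Now $\Phi_{(n)}$ contributes operations of arity at most $e(n-1)$ for $3\leq n\leq l$. The term $\Phi_{(2)}$ contributes arity at most $e+1\leq e(l-1)$. This proves (1).

Let $N=lk+3$. Then every letter of $W$ in $\Phi_{(l)}$ has degree $k$, so it is of the kind $y$. Hence $\Phi_{(l)}$ is a cycle, and its class comes from the spaces $R/\sigma R$. The space $R$ is a tensor product of irreducible $\mathfrak{sl}_2$-modules with raising operator $\sigma$. So $R/\sigma R$ is spanned by lowest weight vectors, and it vanishes in polynomial degree above $\frac12\sum(e_i-1)$. By Lemma \ref{gauge}, we may assume that $\Phi_{(l)}$ has length at most
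$$
l+\lfloor l(e-1)/2\rfloor=\lfloor l(e+1)/2\rfloor.
$$
This number is at least $e+2$. The orders $3\leq n<l$ contribute arity at most $e(l-2)$. This proves (2).
\end{proof}

\subsection{Sharpness on fiber bundles over the circle}

Let $N\geq6$. Consider a rational Lie model $L_F=\mathbb{L}(u,u^*,z_F)$ of dimension $N-1$, with generators of positive degree and $\delta z_F=\sum[u,u^*]$. Assume its potential $\Phi_F$ involves only the letters $u$. Let $D$ be a derivation of degree $0$ that commutes with $\delta$ and is nilpotent in each degree.

The intersection form is hyperbolic. By the theorem of Sullivan and Barge \cite[Theorem 13.2]{sullivan}, \cite{barge}, $L_F$ is therefore the model of a simply connected manifold $F$ with vanishing rational Pontryagin classes. By surgery, the diffeomorphisms of such a manifold give a subgroup of finite index in its group of homotopy self-equivalences. The latter group maps onto an arithmetic subgroup of the self-equivalences of $F_\Q$ \cite[Theorem 10.3 and \S13]{sullivan}. Hence the unipotent element $\exp(mD)$ is induced by a diffeomorphism for some $m\geq1$.

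Let $M$ be its mapping torus. The semidirect product $\Q x\ltimes L_F$ with $\ad_x=D$ models a fibration over $K(\Q,1)$ with monodromy $r\mapsto\exp(rD)$. Its pullback along $m\in\pi_1K(\Q,1)$ is the fiberwise rationalization of $M$. So $L_M$ is the minimal model of $\R x\ltimes(L_F\otimes\R)$. It is obtained by resolving each Jordan block of $D$ on the generators by a pair $y,\bar y$, in order of increasing degree.

In both examples below, the letters are $u_{i,a}$ with $1\leq i\leq l$ and $0\leq a<e$. We put
$$
D_0u_{i,a}=u_{i,a+1},\qquad D_0u^*_{i,a}=-u^*_{i,a-1},\qquad D_0z_F=0,
$$
where letters out of range are zero. The blocks of size $e$ are generated by $y_i=u_{i,0}$ and $y_i'=u^*_{i,e-1}$. In $L_M$ we read $u_{i,a}$ as $t^ay_i$. Put $q=l-1$.

\begin{ex}\label{first}
Let $N=lk+4+r$ with $0\leq r<k$. Give $u_{i,a}$ degree $k$ for $i<l$, and degree $k+r$ for $i=l$. Put $c_i=u_{i,e-1}$, and take
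$$
\Phi_F=\langle c_l,[c_1,[c_2,\ldots,c_q]]\rangle,\qquad D=D_0.
$$
The generators of $L_M$ of degree at most $qk+1$ are among $x,y_i,\bar y_i,y_i'$, and
$$
\delta y_i=0,\qquad\delta\bar y_i=t^ey_i,\qquad\delta y_i'=\pm\partial_{c_i}\Phi_F.
$$
The last expression contains $x$ exactly $\mu=q(e-1)$ times.
\end{ex}

\begin{ex}\label{second}
Let $N=lk+3$, give every $u_{i,a}$ degree $k$, and put $\mu=\lfloor l(e-1)/2\rfloor$. By the Clebsch--Gordan rule, the $l$-th tensor power of an irreducible $\mathfrak{sl}_2$-module has a summand of dimension $1$ or $2$. So some monomial $t_1^{a_1}\cdots t_q^{a_q}$ of degree $\mu$ is non-zero modulo $t_1^e,\ldots,t_q^e$ and $(t_1+\dots+t_q)^e$. Put $a_l=0$ and $c_i=u_{i,a_i}$, and take
$$
\Phi_F=0,\qquad G=\langle c_l,[c_1,[c_2,\ldots,c_q]]\rangle,\qquad D=D_0+X_G.
$$
The generators of $L_M$ of degree at most $qk+1$ are $x,y_i,\bar y_i,y_i',\bar y_i'$, and
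$$
\delta y_i=\delta y_i'=0,\qquad\delta\bar y_i=t^ey_i,\qquad\delta\bar y_i'=t^ey_i'\pm t^{a_i}\partial_{c_i}G.
$$
The last term contains $x$ exactly $\mu$ times.
\end{ex}

\begin{lem}
In both examples, $\depth M\geq q+\mu$.
\end{lem}

\begin{proof}
Take any free generators of the completed tensor algebra, and let $x'$ be the one of degree $0$. Let $\pi$ be the retraction that kills the new generators of degree greater than $k$. Its image is the closed subalgebra generated by the elements of degrees $0$ and $k$. The part $P$ of degree $qk$ in this image is a free module over $\R[[s_0,\ldots,s_q]]$, where $s_j$ inserts $x'$ after $j$ factors of degree $k$. Up to units, applying $t$ to the $j$-th factor is multiplication by $s_{j-1}-s_j$, and applying it to the whole word is multiplication by $s_0-s_q$.

Let $J$ be the ideal generated by the $(s_{j-1}-s_j)^e$, together with $(s_0-s_q)^e$ in Example \ref{second}. Consider $\pi\delta$ as a map from degree $qk+1$ to $P/JP$.

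We first compute in the old generators. If a word of degree $qk+1$ has two or more letters of positive degree, then $\pi\delta$ sends each letter to $0$ or to some $t^ey_i$ of degree $k$. So all such words map to zero. On single letters, the displayed formulas show that the image lies in $(s_0,\ldots,s_q)^\mu\,(P/JP)$. The image is non-zero, as one sees from the coefficient of $y_1\cdots y_q$ in $\delta y_l'$ or $\delta\bar y_l'$.

Hence some new generator $v$ has a non-zero image, and this image lies in $(s_0,\ldots,s_q)^\mu\,(P/JP)$. Since $J$ is homogeneous in the $s_j$, the series $\pi\delta v$ has a term of degree at least $\mu$ in them. This is a term of $\delta v$ of length at least $q+\mu$.
\end{proof}

Both examples satisfy the homological hypotheses of Theorem \ref{bound}, with $e(M)=e$. Example \ref{first} attains the bound (1). For (2), Example \ref{second} has depth at least $\lfloor l(e+1)/2\rfloor-1$, which is the maximum when $l=3$. When $l\geq4$, Example \ref{first} with $l-1$ in place of $l$ and $r=k-1$ has dimension $lk+3$ and depth at least $e(l-2)$. This completes the proof of Theorem \ref{bound}.

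\subsection{Covers with infinite dimensional homology}

If the homology of $\tM$ has more free summands, the coefficients of $\Phi$ can no longer be truncated as above. We show instead that they are Laurent polynomials in the $\exp t_i$. The last step is a change of generators that does not preserve the Lie model.

\begin{lem}\label{clear}
Let $L_M=\hL(\R x\oplus U)$, with $U$ in positive degrees. Suppose that for each letter $u\in U$, the element $\delta u$ is a non-commutative polynomial in $\exp(\pm x)$ and the letters of $U$. Then $M$ has finite depth.
\end{lem}

\begin{proof}
Put $g=\exp x$, and let $c$ bound the absolute values of the exponents of $g$ that occur. Set $c_u=c(N-|u|)\geq c$. Take the new generators $g-1$ and $g^{-c_u}ug^{-c_u}$. Each monomial of $\delta u$ contains a letter of $U$, and all its letters $u'$ satisfy $c_{u'}-c_u\geq c$. Hence only non-negative powers of $g$ occur in the new differentials.
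\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} (1)]
By hypothesis, every potential has the form $\Phi_{(2)}+\Phi_{(3)}$. We say that a matrix or form is \emph{Laurent} if its entries are Laurent polynomials in the $\exp t_i$.

\medskip\noindent\textit{1) Choosing a basis of $K$.}

Take closed forms $\alpha_i\in\Omega^*(M;\Lambda)$ giving a basis of $H^*(M;\Lambda)$ modulo torsion. By Poincar\'e duality and the universal coefficient theorem over the principal ideal domain $\Lambda$, the matrix $\int\alpha_i\wedge\alpha_j$ is invertible over $\Lambda$. By Lemma \ref{compare}, there are cocycles $a_i\in K$ with $\iota a_i$ cohomologous to $\alpha_i$, and $B(a_i,a_j)$ is this same matrix. So the $a_i$ form a basis of an orthogonal summand $K'$. Its orthogonal complement $K''$ is a subcomplex with torsion cohomology.

Choose a basis of $K''$ by Lemma \ref{normal} with $\tau=\sinh t\in\Lambda$. In the resulting basis of $K$, the matrices of $d_t$, $B$ and $B^{-1}$ are Laurent. Let $K_\Lambda=K'_\Lambda\oplus K''_\Lambda$ be the $\Lambda$-span of this basis.

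\medskip\noindent\textit{2) Making $\Theta$ Laurent.}

We claim that $\iota$ is homotopic to a map carrying $K_\Lambda$ into $\Omega^*(M;\Lambda)$. On $K'$ this holds by construction. The homotopy classes of chain maps $K''_\Lambda\to\Omega^*(M;\Lambda)$ form a finitely generated torsion $\Lambda$-module $P$. By flatness and (\ref{alexander}), those of chain maps $K''\to\Omega^*(M)[[t]]$ form $P\otimes_\Lambda O$. This is the $(T-1)$-primary part of $P$, so $P\to P\otimes_\Lambda O$ is onto. This proves the claim.

By Lemma \ref{compare}, $\Theta$ is now chain homotopic to a Laurent form. By Lemma \ref{gauge}, we may assume that it is Laurent. No terms of higher order are created, since there are none in degree $N-3$.

\medskip\noindent\textit{3) The differential.}

Take the dual basis of $\cW$ as new letters $w$. Since $d_t$, $\Theta$ and $B^{-1}$ are Laurent, so is each $\delta w$. The class of $\omega_W$ has a Laurent representative $\omega'$. Since $(T-1)/t$ is a unit, a change of $x^*$ gives
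$$
\delta z=(T-1)x^*+\omega'.
$$
Then $(T-1)\delta x^*=-\delta\omega'$ is Laurent. On words of order $n$, the operator $T-1$ is multiplication by $\exp(t_1+\dots+t_n)-1$. A Laurent polynomial that is divisible by this element as a power series vanishes on $\sum t_i=0$, so it is divisible by it as a Laurent polynomial. Thus $\delta x^*$ is Laurent, and Lemma \ref{clear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} (2)]
We carry out Chen's construction \cite{chen} over $\Lambda$. The module $H^*(M;\Lambda)$ is a sum of copies of $\Lambda$ and of modules $\Lambda/(T-1)^a$. Resolving these gives a quasi-isomorphism to $\Omega^*(M;\Lambda)$ from a finite free complex whose differential vanishes at $T=1$. Setting $T=1$ shows that its ranks are the $b_i$. As $H^0(M;\Lambda)=0$ and $b_1=1$, it splits as $K_0\oplus K_1$, with $K_0$ in degrees $0,1$ and $K_1$ in degrees at least $2$.

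Let $(\Lambda\otimes U,\delta_1)$ be the dual of $K_1$, with degree $i$ becoming $i-1$. Let $\mathbb{L}=\bigoplus_n\mathbb{L}_n$ be the free real Lie algebra on $\Lambda\otimes U$, graded by bracket length, with $T$ acting diagonally. The map from $K_1$ is a cycle $A_1\in\Omega^*(M;\mathbb{L}_1)$. The cone of
$$
\Hom_\Lambda(\mathbb{L}_1,\mathbb{L}_n)\to\Omega^*(M;\mathbb{L}_n),\qquad g\mapsto gA_1,
$$
is quasi-isomorphic to $K_0\otimes_\Lambda\mathbb{L}_n$. For $n\geq2$, this lies in negative total degrees.

Suppose we have an equivariant derivation $\delta=\delta_1+\dots+\delta_{n-1}$ and an element $A=A_1+\dots+A_{n-1}$ such that $\delta^2|_{\mathbb{L}_1}$ and $\gamma=(d+\delta)A+\frac12[A,A]$ have no terms of length less than $n$. We have the identities
$$
[\delta,\delta^2]=0,\qquad(d+\delta)\gamma+[A,\gamma]=\delta^2A.
$$
They show that the terms of length $n$ of $\delta^2$ and $\gamma$ form a cycle of total degree $2$ in the cone. This cycle is a boundary, and a primitive supplies $\delta_n$ and $A_n$. The process stops for degree reasons.

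Embed $\mathbb{L}$ in $\hL(\R x\oplus U)$ and put $\delta x=0$. Then $\delta$ is decomposable, and $\theta x+\exp(-t\phi)A$ is a Chen connection. So we have a Lie model to which Lemma \ref{clear} applies.
\end{proof}

\section{Manifolds with no finite minimal model}

In this section $b_1\geq1$ is arbitrary. We single out one letter $x$ of degree $0$ and put $T=\exp\ad_x$. The order of a word still counts all its other letters, including those of degree $0$. An element of order $n-1$ in the tensor algebra can be written as a sum of terms
$$
Q(s_0,\ldots,s_{n-1})\,w_1\cdots w_{n-1},
$$
where $s_j$ inserts $x$ after $j$ of the letters $w$. We call the series $Q$ its \textbf{coefficients}.

\subsection{An obstruction to finite depth}

Let $n\geq4$, and let $i,j\in\mathbb{Z}/n$ be neither equal nor adjacent. Expand a series in the variables other than $s_i$ and $s_j$. Let $\cR_{ij}$ be the ring of those series for which every coefficient of this expansion is a \emph{finite} sum of products $a(s_i)b(s_j)$. This ring contains every series that omits $s_i$ or omits $s_j$.

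\begin{lem}\label{obstruction}
Suppose that the generators of $L_M$ of degree at most $m$ have differentials of order at least $n-1$. If $M$ has finite depth, then the coefficients of order $n-1$ of these differentials lie in every $\cR_{ij}$.
\end{lem}

\begin{proof}
We work in the closed subalgebra of the tensor algebra generated in degrees at most $m$. Let $x,w$ be its given generators, and let $I$ be the closed ideal generated by the $w$. Let $x',w'$ be generators with polynomial differentials. After a linear change, they agree with $x,w$ modulo decomposables.

Modulo $I$, each $w'$ equals a series $g_w(x')$, which is zero unless $|w|=0$. Put $w''=w'-g_w(x')$. Then $x',w''$ are free generators, and the $w''$ generate $I$. The element $\delta w''=\delta w'$ is a polynomial in $x'$ and the $w''+g_w(x')$. Also $x'$ is a series in $x$ modulo $I$. So the matrix $Q''$ of coefficients of order $n-1$ with respect to the $w''$ has entries that are finite sums of products $a_0(s_0)\cdots a_{n-1}(s_{n-1})$.

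Modulo $I^2$, the $w''$ are obtained from the $w$ by an invertible matrix $G(s_0,s_1)$. As $\delta I^2\subset I^n$, the original matrix of coefficients is
$$
G(s_0,s_{n-1})^{-1}\,Q''\,\big(G(s_0,s_1)\otimes\dots\otimes G(s_{n-2},s_{n-1})\big).
$$
Each occurrence of $G$ involves two adjacent variables. So all factors have entries in $\cR_{ij}$.
\end{proof}

We now write down potentials that violate this condition. Let $y_1,\ldots,y_n$ be letters other than $x$, not necessarily different. Take a trivalent tree with leaves $1,\ldots,n$, and label leaf $r$ by $T^{2^r}y_r$. Choose a trivalent vertex. Its three branches are Lie monomials. As $n\geq4$, one of them has at least two leaves. Mark such a branch and apply $(T-2)^{-1}\in\R[[t]]$ to it. Call the resulting three elements $w_1,w_2,w_3$, and put
\begin{equation}\label{tree}
\Psi=\langle w_1,[w_2,w_3]\rangle.
\end{equation}

\begin{lem}\label{pole}
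For each letter $y=y_r$, some coefficient of $\partial_y\Psi$ lies outside some $\cR_{ij}$.
\end{lem}

\begin{proof}
Put $X_a=\exp s_a$ for $a\in\mathbb{Z}/n$. Expanding the brackets gives one term for each planar embedding of the tree and each choice of a root with letter $y$. Such a choice lists the leaves as $\pi(0),\ldots,\pi(n-1)$, beginning with the root, and different choices give different lists. The marked branch occupies cyclically consecutive positions $i+1,\ldots,j$. Here $i$ and $j$ are neither equal nor adjacent, since the branch and its complement have at least two leaves each. The coefficient of this term is
$$
\pm\frac{1}{X_i/X_j-2}\prod_aX_a^{\,2^{\pi(a+1)}-2^{\pi(a)}}.
$$

Fix one such term, and hence $i$ and $j$. The full coefficient of its word has the form
$$
Q=\frac{P}{X_i/X_j-2}+\frac{P'}{X_j/X_i-2}+Q',
$$
where $P,P'$ are Laurent polynomials and $Q'\in\cR_{ij}$. The exponent of $X_a$ determines the pair $(\pi(a),\pi(a+1))$. As $i$ and $j$ are not adjacent, the exponents with $a\neq i,j$ determine $\pi$. So no cancellation occurs in $P_0=P|_{X_i=2X_j}$, and $P_0\neq0$.

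Suppose $Q\in\cR_{ij}$. Multiply by $X_j/X_i-2$, and reduce the first numerator modulo $X_i/X_j-2$. We get $P_0/(X_i/X_j-2)\in\cR_{ij}$. Take a non-zero coefficient with respect to the other variables, and put $\psi(s)=1/(\exp s-2)$. Then $g(s_j)\psi(s_i-s_j)$ is a finite sum of products $a(s_i)b(s_j)$, for some $g\neq0$. Expanding in $s_i$, we see that the derivatives of $\psi$ span a finite dimensional space. This is impossible, because their poles at $\log2$ have different orders.
\end{proof}

\subsection{Construction of the manifolds}

\begin{defn}
A manifold is \textbf{standard}, with letters $u$ and potential $\Phi(u)$, if it is stably parallelizable and has a Lie model $\hL(u,u^*,z)$ with
$$
\delta u=0,\qquad\delta u^*=(-1)^{|u|}\partial_u\Phi,\qquad\delta z=\sum[u,u^*].
$$
A cycle is \textbf{spherical} if it is represented by an element of a homotopy group.
\end{defn}

The next two lemmas are proved in the Appendix.

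\begin{lem}\label{start}
Let $u_1,u_2,u_3$ be letters of total degree $N-3$. Let $v$ run over finitely many further letters of degree at most $N-3$. The connected sum of $S^{|u_1|+1}\times S^{|u_2|+1}\times S^{|u_3|+1}$ and the manifolds $S^{|v|+1}\times S^{N-|v|-1}$ is standard. Its letters $u_i,v$ are spherical, and its potential is $\langle u_1,[u_2,u_3]\rangle$.
\end{lem}

\begin{lem}\label{surgery}
Let $M$ be standard with letters $v,u_1,\ldots,u_m$ and potential $\Phi(v,u)$, where $|u_i|\leq(N-3)/2$. Let $\rho_i\in\hL(v,u)$ be spherical and equal to $\pm u_i$ modulo decomposables and the letters $v$. Let $u_i=w_i\in\hL(v)$ be the solution of $\rho_1=\dots=\rho_m=0$. Surgery on spheres representing the $\rho_i$ gives a manifold $M'$, with trace $Z$, such that the following hold.
\begin{enumerate}[(1)]
\item $L_Z$ is obtained from $L_M$ by substituting $u_i=w_i$. The map $H_*(M')\to H_*(Z)$ is injective, and its cokernel has a basis with one element of degree $N-|u_i|-1$ for each $i$.
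\item Suppose also that $|v|\leq(N-3)/2$ for all $v$. Then $M'$ is standard, with letters $v$ and potential
$$
\Phi(v,w)+\sum\langle\lambda,\lambda'\rangle.
$$
Here $\lambda,\lambda'$ have degree $(N-3)/2$ and lie in the closed ideal generated by the $(\partial_v\Phi)(v,w)$ and $(\partial_{u_i}\Phi)(v,w)$. Spherical letters $v$ of degree less than $(N-3)/2$ remain spherical.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose neither condition holds. If $b_1\leq1$, the depth is finite by Theorems \ref{bound} and \ref{finite}. If $b_1\geq2$, there is no word of degree $N-3$, so $\Phi=0$.

Conversely, suppose one of the conditions holds. Then we can choose letters $y_1,\ldots,y_n$ other than $x$, with $n\geq4$ and total degree $N-3$, whose degrees lie in $S$ or are zero. Degree zero is used only if $b_1\geq2$. We use the same letter for equal degrees. Take any trivalent tree with $n$ leaves. The vertex defining (\ref{tree}) will be chosen below.

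Each branch, before applying $(T-2)^{-1}$, agrees up to terms of higher order with a spherical element $\hat w_i$ in the wedge of the spheres for $x$ and the $y$. To see this, replace brackets by Whitehead products, and powers of $T$ by the action of the loop $x$. Put $\rho_i=u_i-\hat w_i$ for an unmarked branch, and $\rho_i=(T-2)u_i-\hat w_i$ for the marked one. In degree zero, use instead the loops $u_i\hat w_i^{-1}$ and $xu_ix^{-1}u_i^{-2}\hat w_i^{-1}$. In all cases, the solution of $\rho_i=0$ is $u_i=w_i$ up to terms of higher order. We start from the manifold of Lemma \ref{start}.

\medskip\noindent\textit{1) Some $y_r$ has degree greater than $(N-3)/2$.}

This letter occurs only once. Choose the vertex next to its leaf, and take $u_3=y_r$. Let the letters $v$ be $x$ and the other $y$. Do surgery on $\rho_1$ and $\rho_2$. Since $|u_1|,|u_2|<|u_3|$, Lemma \ref{surgery} (1) shows that $L_{M'}$ and $L_Z$ agree on generators of degree at most $|u_3^*|$. Among these, only $u_3^*$ has non-zero differential, namely $\pm[w_1,w_2]$ up to higher order. This differs from $\pm\partial_{y_r}\Psi$ by a power of $T$. Lemmas \ref{obstruction} and \ref{pole} show that the depth is infinite.

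\medskip\noindent\textit{2) $N\geq4$, and all degrees are at most $(N-3)/2$.}

Orient each edge towards the side of larger degree. If the degrees are equal, orient it towards a side with at least $n/2$ leaves. Every edge at a leaf points inwards, so there is a trivalent vertex with three incoming edges. Choose it. Then every branch has degree at most $(N-3)/2$, and a branch of degree exactly $(N-3)/2$ has at most $n/2$ leaves. Since $N\geq4$, we may number the branches so that $|w_3|<(N-3)/2$.

First do surgery on $\rho_1$ and $\rho_2$. Count $u_3$ with order equal to the number of leaves of $w_3$. The elements $\lambda,\lambda'$ of Lemma \ref{surgery} lie in the ideal generated by those of $[w_2,u_3]$ and $[u_3,w_1]$ that have degree $(N-3)/2$, taken with their terms of higher order. These generators have order at least $n/2$. Up to order greater than $n$, the new potential is therefore
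$$
\langle w_1,[w_2,u_3]\rangle+\Psi'(u_3),
$$
where $\Psi'$ has order $n$ and is quadratic in $u_3$.

The letters in $\rho_3$ are still spherical. Now do surgery on $\rho_3$, with $\hat w_3$ replaced by $c\hat w_3$, where $c=1$ or $2$. The derivative with respect to $u_3$ has degree greater than $(N-3)/2$. All other derivatives have order at least $n-1$, so the new correction has order at least $2n-2>n$. Thus, up to order greater than $n$, the potential is
$$
c\,\Psi+c^2\,\Psi'(w_3).
$$
The element $\Psi$ is a linear combination of these two expressions. By Lemma \ref{pole}, at least one of the two manifolds violates the conclusion of Lemma \ref{obstruction} with $m=N-2$.

\medskip\noindent\textit{3) $N=3$.}

All letters have degree zero. Take $n=6$ and a tree with three branches of two leaves each. Do all three surgeries at once. The correction has order at least $8$, so the potential is $\Psi$ up to higher order. Again Lemmas \ref{obstruction} and \ref{pole} apply.

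\medskip
In each case, the homology in degrees $1,\ldots,N-1$ has a basis given by $x$, the different letters $y$, and their duals. No two different letters have complementary degrees, because their degrees add up to at most $N-3$. A letter in the middle dimension contributes $2$ to $b_{N/2}$, which is allowed as $b_{N/2}$ is even. So we reach the prescribed Betti numbers by connected sums with products of two spheres. This wedges the punctured manifold with spheres. It only adds generators with zero differential in degrees at most $N-2$, so the obstruction persists.
\end{proof}

We leave two questions open. The first is the existence part of Theorem \ref{infinite} when $b_{N/2}$ is odd, where the signature theorem already restricts the possible Betti numbers. The second concerns nilpotent manifolds. Theorem \ref{bound} shows that they have finite depth when $b_1\leq1$. We do not know whether this remains true for $b_1\geq2$, even for nilmanifolds.

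\appendix
\section{Proofs of Lemmas \ref{start} and \ref{surgery}}

\begin{proof}[Proof of Lemma \ref{start}]
The cohomology of a product of spheres embeds in its de Rham complex, using the volume forms of the factors. So each summand is standard with spherical letters. Its potential is $0$ for two factors, and a non-zero multiple of $\langle u_1,[u_2,u_3]\rangle$ for three.

The boundary sphere of a punctured summand bounds in the summand. So it represents $a\cdot\omega$, where $a$ is a series in the letters of degree zero, with non-zero constant term, acting by the adjoint action. Write $a=a_0+\sum_uua_u$. Replacing $u^*$ by $a_0u^*+a_u\cdot\omega$ makes this class equal to $\sum[u,u^*]$, and multiplies the potential by $a_0$.

The connected sum is the wedge of the punctured summands with one cell attached along the sum of the boundary spheres. This gives the stated model after rescaling $z$ and the starred letters. Connected sums of products of spheres are stably parallelizable.
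\end{proof}

\begin{proof}[Proof of Lemma \ref{surgery}]
The spheres have dimension less than $N/2$. So they can be embedded disjointly, and framed so that $M'$ is stably parallelizable \cite[\S\S5--6]{km}.

\medskip\noindent\textit{1) The trace.}

The space $Z$ is obtained from $M$ by attaching cells along the $\rho_i$. These elements are part of a system of free generators. Cancelling them against the new cells gives $L_Z=\hL(v,v^*,u_i^*,z)$, with $u_i$ replaced by $w_i$ in all differentials.

Under duality, the composite $H^*(Z,M')\to H^*(Z)\to H^*(M)$ is the boundary map $H_{N+1-*}(Z,M)\to H_{N-*}(M)$. This is injective, since the spheres are independent in homology. Hence $H^*(Z)\to H^*(M')$ is onto. Also $Z$ is obtained from $M'$ by attaching cells of dimensions $N-|u_i|-1$. This proves (1).

We may thus regard $L_{M'}$ as a subalgebra of $L_Z$ generated by part of a system of free generators. Take $L_{M'}$ in the form of Lemma \ref{cyclic}. After scaling, its top generator is $z'=z+\zeta$, with $\zeta$ decomposable.

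\medskip\noindent\textit{2) Rewriting $\delta z'$.}

Assume the hypothesis of (2), and put $\mathfrak f=\hL(v)$. Every starred letter has degree at least $(N-1)/2$. So a word of degree at most $N-2$ has at most one starred letter, and its differential lies in $\mathfrak f$. Likewise, $\zeta$ is a series of brackets of two types: $[p,\zeta']$ with $p\in\mathfrak f$, and $[q,q']$ with $|q|=|q'|=(N-1)/2$. It follows that
$$
\delta z'=\sum[v,v^*]+\sum[w_i,u_i^*]+\delta\zeta
$$
has the form $\sum_j[p_j,q_j]$ with $p_j\in\mathfrak f$. Repeated use of
\begin{equation}\label{jacobi}
[[p,p'],q]=[p,[p',q]]-(-1)^{|p||p'|}[p',[p,q]]
\end{equation}
turns it into $\sum_v[v,\beta_v]$. The linear part of $\beta_v$ is $v^*$ plus a combination of the $u_i^*$. So the $v$ and $\beta_v$ are part of a system of free generators of $L_Z$.

\medskip\noindent\textit{3) Identifying $L_{M'}$.}

Let $\mathfrak m$ be the augmentation ideal of the completed tensor algebra. Suppose an element is written as $\sum a_ib_i$, where the $a_i$ are part of a system of free generators. Then the $b_i$ generate the smallest closed left ideal $J$ such that the element lies in $\mathfrak mJ$.

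We have two such expressions for $\delta z'$. One is $\sum[v,\beta_v]$, and the other is the quadratic element of $L_{M'}$. Hence the $v,\beta_v$ generate the same left ideal $J$ as the generators of $L_{M'}$ other than $z'$. By the Poincar\'e--Birkhoff--Witt theorem, each of these two sets generates the closed Lie subalgebra $L_Z\cap J$. Therefore
$$
L_{M'}=\hL(v,\beta_v,z').
$$
We have $\delta\beta_v\in\mathfrak f$ and $\sum(-1)^{|v|}[v,\delta\beta_v]=0$. So $M'$ is standard, with some potential $\Phi'(v)$.

\medskip\noindent\textit{4) Computing the potential.}

Let $E$ be the derivation of $\mathfrak f$ that multiplies each word by its length. To an expression $\sum[p_j,q_j]$ as above, associate
$$
\kappa=\sum_j(-1)^{|p_j|}\langle Ep_j,\delta q_j\rangle.
$$
Since $E$ is a derivation and $\langle\ ,\ \rangle$ is invariant, $\kappa$ is unchanged by the move (\ref{jacobi}). For the final expression, $\kappa=\sum\langle v,\partial_v\Phi'\rangle=E\Phi'$.

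For the initial expression, the terms of $\delta z$ contribute
$$
\sum\langle v,(\partial_v\Phi)(v,w)\rangle+\sum\langle Ew_i,(\partial_{u_i}\Phi)(v,w)\rangle=E\big(\Phi(v,w)\big).
$$
A term $\delta[p,\zeta']=\pm[p,\delta\zeta']$ contributes $0$. A term
$$
\delta[q,q']=[\delta q,q']+(-1)^{(N-3)/2}[\delta q',q]
$$
contributes $\pm E\langle\delta q,\delta q'\rangle$. As $E$ is invertible, we get
$$
\Phi'=\Phi(v,w)+\sum\pm\langle\delta q,\delta q'\rangle.
$$
The elements $\delta q,\delta q'$ have degree $(N-3)/2$. They lie in the closed ideal generated by the differentials of the starred letters, as required.

Finally, let $v$ be spherical with $|v|<(N-3)/2$. Its sphere can be deformed in $Z$ into $M'$, because the relative cells have dimension at least $(N+1)/2$. In degree $|v|$, the homology of both $L_{M'}$ and $L_Z$ equals $\mathfrak f$. So the deformed sphere represents $v$.
\end{proof}

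\end{document}
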